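\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hspace*{\fill}{\bf Q.E.D.}}
\title{Minimal upper bounds for $\Delta^1_3$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Welch stated that, if every real has a sharp, then a countable set $D$ of
$\Delta^1_3$-degrees has a minimal upper bound unless $\Delta^1_2(r)$-determinacy
holds for every $r$ whose degree is in $D$. We give a short proof, using one
descending sequence of perfect trees, in all cases but one. We do not settle the
case in which every real of the ideal generated by $D$ has a dagger but some
other real has none. We explain why the original argument does not appear to
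reach that case either.
\end{abstract}

\section{Introduction}

We start from a result of \cite{W1}.

\begin{thm}[Welch]\label{old}
If every real has a sharp and $0^\dagger$ does not exist, then any countable set
of $\Delta^1_3$-degrees has a minimal upper bound.
\end{thm}

We work in $ZFC$, and reals are elements of $2^\omega$. Write $a\le_3 b$ when $a$
is $\Delta^1_3(b)$, or equivalently when $\{a\}$ is $\Sigma^1_3(b)$. In that case
every $\Sigma^1_3(a)$ set is $\Sigma^1_3(b)$. The relation $\le_3$ is a preorder
that extends Turing reducibility $\le_T$ and has the join $\oplus$ as least upper
bound. Its equivalence classes are the $\Delta^1_3$-degrees.

For a nonempty set $D$ of degrees, let $I(D)$ consist of the reals that are
$\le_3$ some finite join of reals with degrees in $D$. A real $e$ is an
\emph{upper bound} for $D$ if $a\le_3 e$ for all $a\in I(D)$. It is
\emph{minimal} if $e\le_3 h$ for every upper bound $h\le_3 e$. As usual,
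$x^\#$ is the sharp for $L[x]$, and $x^\dagger$, the \emph{dagger} of $x$, is the
sharp for an inner model $L[\mu,x]$ with a measurable cardinal.

On the side of determinacy there is the following, from \cite{K2}.

\begin{thm}[Kechris]
Under boldface $\boldsymbol{\Delta}^1_2$-determinacy, a countable set of
$\Delta^1_3$-degrees contained in one $Q$-degree has a minimal upper bound.
\end{thm}

Welch \cite{W3} conjectured that sharps for reals suffice for all countable $D$.
His main theorem, Theorem 1.3 there, is this dichotomy.

\begin{quote}
(W) \emph{Let every real have a sharp, and let $D$ be a countable set of
$\Delta^1_3$-degrees with no minimal upper bound. Then
$\Delta^1_2(r)$-determinacy holds for every $r$ whose degree is in $D$.}
\end{quote}

Our result is:

\begin{thm}\label{main}
Let every real have a sharp, and let $D$ be a nonempty countable set of
$\Delta^1_3$-degrees. Then $D$ has a minimal upper bound in each of the
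following cases.
\begin{itemize}
\item[(a)] Some real in $I(D)$ has no dagger.
\item[(b)] Every real has a dagger, and $\Delta^1_2(r)$-determinacy fails for
some $r\in I(D)$.
\end{itemize}
\end{thm}

\emph{This falls short of {\rm (W)} in one case}: every real in $I(D)$ has a
dagger, but some real outside $I(D)$ has none. As far as we can see, the proof in
\cite{W3} has a gap in exactly this case, where it needs an instance of an open
problem about core models. The closing remark gives the details.

The core model input is the one used in \cite{W3}, namely the correctness
theorems of Jensen and Steel. What is shortened is the passage from those
theorems to minimal upper bounds. We first ask whether the core model over some
member of $I(D)$ contains an upper bound. If it does, the first one constructed
is minimal. If it does not, every upper bound lies outside all these models.
A perfect set argument then makes each relevant reduction one-to-one in a single
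step. This removes the witnessing mice, the auxiliary reducibilities, the
minimal degree constructions over mice and the binary system of trees of
\cite{W3}.

Coding into pointed perfect trees is due to Sacks \cite{Sa}. It was applied to
$\Delta^1_2$-degrees by Friedman \cite{Fr}, to $\Delta^1_{2n}$-degrees by Kechris
\cite{K1}, and to $\Delta^1_3$-degrees in \cite{K2,W1,W3}. Our construction
follows that pattern. Lemma \ref{match} is Mansfield's perfect set argument
\cite{Ma}, run in two coordinates at once. No lemma of \cite{W1} or \cite{W3} is
used.

Case (a) contains Theorem \ref{old}. Two measurable cardinals give every real a
dagger, so case (b) contains Theorem 1.4 of \cite{W3}. From sharps alone we get
(W) on a cone:

\begin{cor}\label{cone}
If every real has a sharp, there is a real $y$ such that {\rm (W)} holds for all
$D$ with $y\in I(D)$. One can take $y=0$ if every real has a dagger, or if
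$0^\dagger$ does not exist.
\end{cor}

\section{}

We quote the two correctness theorems in the form that their proofs give, as
statements about trees. For a tree $U$ on $2\times\gamma$, where $\gamma$ is an
ordinal, $p[U]$ is the set of first coordinates of its branches. We identify
$2^\omega$ with its finite and countable powers.

\begin{thm}[Jensen; Magidor]\label{jensen}
Suppose that every real has a sharp and that $x^\dagger$ does not exist. Then
every $\Pi^1_2(x)$ set is $p[U]$ for some tree $U$ in the Dodd--Jensen core model
over $x$.
\end{thm}

Here $U$ is the Martin--Solovay tree. The core model computes the uniform
indiscernibles from its own bounded subsets of $\omega_1^V$ (see \cite{W2}), and
Magidor's argument then puts the tree in the model (see \cite[Theorem 2.1]{Hj}
and \cite[Lemma 7.10]{St}).

\begin{thm}[Steel]\label{steel}
Suppose that $x\le_T y$, that $(y^\dagger)^\#$ exists, and that no inner model
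containing $x$ has a Woodin cardinal. Let $K$ be the core model over $x$ computed
in $L[y^\dagger]$. If $B$ is $\Pi^1_2(x)$ and $y\in B$, then there is a tree
$U\in K$ with $y\in p[U]\subseteq B$.
\end{thm}

This is Schindler's version of \cite[Theorem 7.9]{St}, relativized to $x$. The two
properties of $U$ are Claims 1 and 2 in the proof of \cite[Theorem 0.1]{Sch1}.

The following definition isolates what we use. We verify it for the relevant
reals at the end.

\begin{df}\label{capt}
A real $x$ is \emph{captured} if there are a set of reals $C_x$, containing $x$,
and a wellorder $\prec_x$ of $C_x$ with the following properties.
\begin{itemize}
\item[(A)] Each $b\in C_x$ has countably many predecessors, and the relation
\[
E(u,b)\iff b\in C_x\ \wedge\ \{(u)_k:k<\omega\}=\{a:a\preceq_x b\}
\]
is $\Sigma^1_3(x)$.
\item[(B)] If $B$ is $\Pi^1_2(x)$, $y\in B$ and $b\in C_x$, then there is a tree
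$U$ such that $y\in p[U]\subseteq B$ and every real of $L[U,b]$ is in $C_x$.
\end{itemize}
\end{df}

\begin{lem}\label{basis}
Let $x$ be captured and $b\in C_x$.
\begin{itemize}
\item[(i)] Every nonempty $\Sigma^1_3(x\oplus b)$ set has a member in $C_x$, and
has a member $\le_3 x\oplus b$.
\item[(ii)] If $a\le_3 b$, then $a\in C_x$.
\item[(iii)] If $a\preceq_x b$, then $a\le_3 x\oplus b$.
\end{itemize}
\end{lem}

\pf (i) Write the set as $\{a:\exists w\,B(b,a,w)\}$ with $B$ in $\Pi^1_2(x)$.
Apply (B) to some $(b,a,w)\in B$. The section of $U$ at $b$ is illfounded, so it
has a branch in $L[U,b]$. Hence the set has a member in $C_x$, and so does
$B_b=\{(a,w):B(b,a,w)\}$. The $\prec_x$-least member of $B_b\cap C_x$ is the
unique $c$ such that
\[
c\in B_b\ \wedge\ \exists u\,\bigl(E(u,c)\wedge
\forall k\,((u)_k\ne c\rightarrow (u)_k\notin B_b)\bigr).
\]
This condition is $\Sigma^1_3(x\oplus b)$, so $c\le_3 x\oplus b$. Take the first
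component of $c$.

(ii) Apply (i) to $\{a\}$.

(iii) By (i) there is $u\le_3 x\oplus b$ with $E(u,b)$, and $a$ is some $(u)_k$.
\QED

Call a pruned tree $G$ on $2\times2$ a \emph{matching} if $[G]$ is the graph of a
one-to-one function with nonempty perfect domain. By compactness the domain is
$[S]$, where $S\le_T G$ is the projection of $G$ to the first coordinate.

\begin{lem}\label{match}
Let $x$ be captured and let $R\subseteq 2^\omega\times2^\omega$ be
$\Sigma^1_3(x)$. Suppose that $(f,h)\in R$ and that neither $f$ nor $h$ is in
$C_x$. Then there is a matching $G\le_3 x$ with $[G]\subseteq R$.
\end{lem}

\pf Let $R$ be the projection of a $\Pi^1_2(x)$ set $B$ of triples, and choose $w$
with $(f,h,w)\in B$. By (B) there is a tree $U$ on $2\times2\times2\times\gamma$
with $(f,h,w)\in p[U]\subseteq B$ and $f,h\notin L[U]$. Fix a branch $\beta$ of
$U$ that projects to $(f,h,w)$.

Call a node of a tree \emph{thin} if, for $i=1$ or for $i=2$, the $i$th
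coordinates of its extensions in that tree are pairwise compatible. Working in
$L[U]$, delete the thin nodes repeatedly, taking intersections at limit stages,
until a tree $U^*$ without thin nodes remains.

No node of $\beta$ is deleted. Otherwise, consider the first stage at which some
node $s$ of $\beta$ is thin. The tree at that stage belongs to $L[U]$ and still
contains all of $\beta$. So $f$ or $h$ is the union of the corresponding
coordinates of the extensions of $s$ in that tree, and belongs to $L[U]$. This is
a contradiction, and therefore $U^*\ne\emptyset$.

Every node of $U^*$ has two extensions that are incompatible in both of the first
two coordinates. To see this, take extensions $s,t$ incompatible in the first
coordinate, and extensions $s',s''$ of $s$ incompatible in the second. Extend $t$
to a node longer than $s'$ and $s''$. It is incompatible with one of them in the
second coordinate.

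Splitting repeatedly in this way, we obtain a nonempty perfect set
$P\subseteq p[U]\subseteq B$ on which each of the first two projections is
one-to-one. The pruned trees $Z$ on $2\times2\times2$ whose bodies are such
subsets of $B$ thus form a nonempty $\Pi^1_2(x)$ set. By Lemma \ref{basis}(i), one
of them is $\le_3x$. Let $G$ be its projection to the first two coordinates.
\QED

\begin{thm}\label{bound}
Any sequence $d_0\le_3d_1\le_3\cdots$ of captured reals has a minimal upper
bound.
\end{thm}

\pf \emph{Case 1: for some $n$, the set $C_{d_n}$ contains an upper bound.}

Put $x=d_n$, and let $e$ be the $\prec_x$-least upper bound in $C_x$. Suppose that
$h\le_3e$ is an upper bound. Then $h\in C_x$ by Lemma \ref{basis}(ii), so
$e\preceq_xh$. By Lemma \ref{basis}(iii), $e\le_3x\oplus h\le_3h$. Thus $e$ is
minimal.

\emph{Case 2: no $C_{d_n}$ contains an upper bound.}

For a perfect tree $S\subseteq2^{<\omega}$ and a real $d$, let $S*d$ be the
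subtree whose branches, for each $k$, turn in direction $d(k)$ at the $2k$th
splitting node of $S$ that they pass. This tree is perfect and recursive in
$S\oplus d$. Each of its branches $g$ satisfies $d\le_TS\oplus g$.

List the lightface $\Sigma^1_3$ subsets of $2^\omega\times2^\omega$ as
$R_0,R_1,\dots$. We define perfect trees $T_0\supseteq T_1\supseteq\cdots$ so that
\[
T_n\le_3d_n,\qquad\text{and}\qquad d_n\le_3g\ \text{ for all } g\in[T_n].
\tag{$*$}
\]
Let $T_0=2^{<\omega}*d_0$. Given $T_n$, consider the $\Sigma^1_3(d_n)$ set
\[
R'_n=R_n\cap([T_n]\times2^\omega).
\]
If there is a matching $G\le_3d_n$ with $[G]\subseteq R'_n$, let $G_n$ be one, and
let $S_n$ be its first projection. Otherwise let $S_n=T_n$. In both cases
$S_n\subseteq T_n$ and $S_n\le_3d_n$. Put $T_{n+1}=S_n*d_{n+1}$. Then
$T_{n+1}\le_3d_{n+1}$. If $g\in[T_{n+1}]$, then $S_n\le_3d_n\le_3g$, and so
$d_{n+1}\le_TS_n\oplus g\le_3g$. Hence $(*)$ is preserved.

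By compactness there is $f\in\bigcap_n[T_n]$, and by $(*)$ it is an upper bound.
Let $h\le_3f$ be any upper bound. Choose $n$ such that $h$ is the only real with
$(f,h)\in R_n$. Then $(f,h)\in R'_n$, and by the case hypothesis neither $f$ nor
$h$ is in $C_{d_n}$. Lemma \ref{match} shows that $G_n$ was defined.

As $f\in[S_n]$, there is $h'$ with $(f,h')\in[G_n]\subseteq R_n$, and necessarily
$h'=h$. So $f$ is the only real $g$ with $(g,h)\in[G_n]$. Therefore
\[
f\le_3G_n\oplus h\le_3d_n\oplus h\le_3h,
\]
and $f$ is minimal. \QED

It remains to read off Definition \ref{capt} from the correctness theorems.

\begin{lem}\label{verify}
Let every real have a sharp. Then $x$ is captured if either
\begin{itemize}
\item[(a)] $x^\dagger$ does not exist, or
\item[(b)] every real has a dagger and $\Delta^1_2(x)$-determinacy fails.
\end{itemize}
\end{lem}

\pf (a) Let $C_x$ be the set of reals of the Dodd--Jensen core model over $x$, in
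their order of construction. Property (A) is the standard complexity calculation
for this order: being an $x$-mouse is $\Pi^1_2(x)$, and any two $x$-mice order
their reals compatibly \cite{Do}. Property (B) follows from Theorem \ref{jensen}.

(b) Let $v\ge_Tx$. We first check that $L[v]$ has no inner model that contains
$x$ and has a Woodin cardinal. Otherwise there is a least $\delta$ for which some
$A\subseteq\delta$ in $L[v]$ has $x\in L[A]$ and $\delta$ Woodin in $L[A]$. This
$\delta$ is definable in $L[v]$, and $v^\#$ exists, so
$\mathcal P(\delta)\cap L[v]$ is countable. Hence there is an $L[A]$-generic
$H\subseteq\mathrm{Col}(\omega,\delta)$.

By a theorem of Woodin, collapsing a Woodin cardinal to $\omega$ forces
$\Delta^1_2(x)$-determinacy for each ground model real $x$
\cite[Corollary 2.3]{Ne}. So this holds in $L[A][H]$. By Shoenfield's theorem, a
$\Delta^1_2(x)$ definition in $V$ is also one in $L[A][H]$, and a winning strategy
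there is winning in $V$. This contradicts (b).

Consequently the core model over $x$ exists in $L[v]$
\cite[\S6 and p.~58]{St}. Call it $K_v$. We use the standard fact that, for
$x\le_Tv\le_Tv'$, the model $K_v$ cut off at its own $\omega_1$ is an initial
segment of $K_{v'}$. (Cofinally many of the levels concerned project to $\omega$
and satisfy that every set is countable. In both $L[v]$ and $L[v']$, their
iterability is equivalent to the same $\Pi^1_2$ condition. A sound iterable
$x$-premouse projecting to $\omega$ is an initial segment of the core model.)

Let $C_x$ be the set of reals that lie in some $K_v$, and let $\prec_x$ be the
union of the orders of construction. This is a wellorder in which each element
has countably many predecessors. Moreover $E(u,b)$ holds just when, for some
$v\ge_Tx\oplus u\oplus b$, the model $L[v]$ satisfies that $b\in K_v$ and that $u$
lists the reals of $K_v$ up to and including $b$. This can be read off from
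$v^\#$, and ``$s=v^\#$'' is $\Pi^1_2$. So (A) holds.

For (B), let $y\in B$ and $b\in K_v$. Put $y'=y\oplus v$, and take
$z\ge_T(y'^\dagger)^\#$. Inside $L[z]$, apply Theorem \ref{steel} to $y'$ and
$B\times2^\omega$, and project away the second real coordinate. This gives a tree
$U\in K_{y'^\dagger}$ such that $y\in p[U]\subseteq B$ holds in $L[z]$. Since also
$b\in K_{y'^\dagger}$, all reals of $L[U,b]$ are in $C_x$.

Finally, let $U'\in L[x]$ be the Shoenfield tree on $2\times\omega_1^V$ for the
complement of $B$. The statement $p[U]\cap p[U']=\emptyset$ says that a certain
tree is wellfounded. It holds in $L[z]$, and hence in $V$. So
$y\in p[U]\subseteq B$ in $V$. \QED

{\bf Proof of Theorem \ref{main} and Corollary \ref{cone}: }
Let $d_0\in I(D)$ be a real without a dagger in case (a), and the real $r$ in case
(b). Let $r_0,r_1,\dots$ represent the degrees in $D$, and put
$d_{n+1}=d_n\oplus r_n$. The sequence of the $d_n$ has the same upper bounds as
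$D$. Since $d_0\le_Td_n$, no $d_n$ has a dagger in case (a), and
$\Delta^1_2(d_n)$-determinacy fails for each $n$ in case (b). By Lemma
\ref{verify} every $d_n$ is captured, and Theorem \ref{bound} applies.

For the corollary, let $y$ be any real without a dagger if there is one, and let
$y=0$ otherwise. \QED

{\bf Remark: } We return to the case left open. Suppose that
$\Delta^1_2(d_0)$-determinacy fails and that every real in $I(D)$ has a dagger,
but that some real has none. Near its end, \cite{W3} disposes of reals without
daggers by choosing one, $y$, above all the $d_n$, and moving the argument into
the Dodd--Jensen model over $y$.

That model is $\Sigma^1_3$-correct, but it only guarantees witnesses that are
$\Delta^1_3$ in $y$. The trees of the construction must be $\Delta^1_3$ in the
$d_n$, and Lemma 2.20 of \cite{W3} obtains them from the correctness of core
models over reals in $I(D)$. Jensen's theorem does not supply this, because those
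reals have daggers. Steel's theorem does not supply it either, because the
witnesses to a true $\Sigma^1_3(d_n)$ statement are not known to include one with
a dagger.

Sharps are known to suffice for correctness when, for some finite $N$, there is
no inner model with $N$ strong cardinals \cite[Theorem 4.1]{SW}. Whether they
suffice up to a Woodin cardinal is recorded as open in \cite{Sch1,Sch2}, and we
know of no later solution. We do not claim that (W) is false. By Theorem
\ref{bound}, it would follow in full if the assumption about daggers could be
dropped from Lemma \ref{verify}(b).

\end{document}
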